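\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ex}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmprime}{Theorem 1$'$}
\newtheorem*{corA}{Corollary A}

\begin{document}

\title[The sharp Jacobian bound for transitivity]{The sharp Jacobian bound for transitivity of partially hyperbolic torus endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a partially hyperbolic endomorphism of the two-torus whose linear part has eigenvalues $|\lambda_1|>|\lambda_2|>1$. We prove that if the Jacobian is everywhere at least $|\lambda_1|$, then $f$ is topologically exact unless it has a periodic annulus. For irrational eigenvalues there is no exception. In no such homotopy class can the bound be lowered, and without partial hyperbolicity no bound below the degree is sufficient.

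A related construction gives a non-transitive partially hyperbolic diffeomorphism of the three-torus which is isotopic to an Anosov automorphism.
\end{abstract}

\maketitle

\section{Introduction}

An expanding map of the torus spreads every open set over the whole space. A large deformation of it is still semiconjugate to the original map, but may have attractors. One way to exclude them is to control the Jacobian. Andersson \cite{A} showed that conservative endomorphisms of $\T^2$ homotopic to an expanding map are transitive. For partially hyperbolic endomorphisms whose linear part has \emph{integer} eigenvalues $|\lambda_1|\geq|\lambda_2|>1$, Andersson and Ranter \cite{AR} showed that a Jacobian \emph{strictly} larger than $|\lambda_1|$ is enough. This leaves the following question.

\begin{prob}
Let $A$ be any linear expanding map of $\T^2$. Which lower bounds on the Jacobian force a partially hyperbolic endomorphism homotopic to $A$ to be transitive?
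\end{prob}

For integer eigenvalues, a variant of \cite[Example 1]{AR} shows what can go wrong.

\begin{ex}\label{product}
Suppose that $|\lambda_1|>|\lambda_2|>1$ are integers. Take coordinates along two rational eigenvectors which generate a lattice containing $\Z^2$. Let $0<\theta\leq1$, and let $g$ be a smooth odd function with $g(y+1)=g(y)+\lambda_2$, $\theta\leq|g'|<|\lambda_1|$, and $|g'|=\theta$ near $0$. Then $(x,y)\mapsto(\lambda_1x,g(y))$ is partially hyperbolic and has Jacobian at least $\theta|\lambda_1|$. A thin band around $y=0$ is an invariant annulus if $\theta=1$, and a trapping region if $\theta<1$.
\end{ex}

For irrational eigenvalues there are no such annuli, and one might expect a much weaker bound to suffice, or none to be needed. We show that the threshold is still exactly $|\lambda_1|$. The two cases differ only at the threshold itself.

We use the terminology of \cite{AR}. An \emph{endomorphism} is a non-invertible $C^1$ local diffeomorphism $f$ of $\T^2$. Its \emph{linear part} $A$ is its action in homology, with eigenvalues ordered so that $|\lambda_1|\geq|\lambda_2|$. It is \emph{partially hyperbolic} if the derivative of some iterate maps a continuous field of closed cones strictly into itself and uniformly expands the vectors in it. It is \emph{transitive} if it has a dense forward orbit, and \emph{topologically exact} if every non-empty open set has an iterate equal to $\T^2$. Exactness implies mixing and transitivity. A \emph{periodic annulus} is an essential open annulus $\A\subset\T^2$ with $f^k(\A)=\A$ for some $k\geq1$. A \emph{trapping region} is a non-empty proper open set $U$ with $f(\overline U)\subset U$. It prevents transitivity and persists under $C^0$ perturbations.

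\begin{theorem}\label{thm1}
Let $f$ be a partially hyperbolic endomorphism with expanding linear part, and suppose that
\begin{equation}\label{bound}
|\det Df_p|\geq|\lambda_1|\quad\text{for every }p\in\T^2 .
\end{equation}
Then either $f$ is topologically exact or it has a periodic annulus. In particular, $f$ is topologically exact in each of the following cases:
\begin{enumerate}[label=\rm(\alph*)]
\item the eigenvalues are irrational and $|\lambda_1|>|\lambda_2|$;
\item the inequality \eqref{bound} is strict on a dense set.
\end{enumerate}
\end{theorem}

When $|\lambda_1|=|\lambda_2|$ there is always a periodic annulus (Theorem~\ref{HH}), so no partially hyperbolic endomorphism in such a class is transitive. Theorem~\ref{thm1} is a consequence of the next statement, which includes a necessary and sufficient condition.

\begin{thmprime}
Let $f$ be a partially hyperbolic endomorphism with expanding linear part.
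\begin{enumerate}[label=\rm(\alph*)]
\item $f$ is topologically exact if and only if, for every non-empty open set $U$,
\[\sup_{n\geq0}\ |\lambda_1|^{-n}\int_U|\det Df^n_p|\,dp=\infty .\]
\item Suppose that the points $p$ with $\inf_n|\lambda_1|^{-n}|\det Df^n_p|>0$ have positive Lebesgue measure in every non-empty open set. Then exactness, transitivity and the absence of periodic annuli are equivalent.
\end{enumerate}
\end{thmprime}

In \cite{AR}, $f$ is called \emph{strongly volume expanding} if $|\det Df^n|>|\lambda_1|^n$ everywhere for some $n$. This condition is $C^1$ open, and integrating it gives $|\lambda_2|>1$. So part (a) removes every assumption on the linear part from the main result of \cite{AR}.

\begin{corA}
Every strongly volume expanding partially hyperbolic endomorphism of $\T^2$ is $C^1$ robustly topologically exact.
\end{corA}

Our second main result is that \eqref{bound} is optimal in every homotopy class with $|\lambda_1|>|\lambda_2|>1$.

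\begin{theorem}\label{thm2}
Let $A$ be an integer matrix with eigenvalues $|\lambda_1|>|\lambda_2|>1$, and let $\eps>0$. There is a $C^\infty$ partially hyperbolic endomorphism $f$ with linear part $A$ which has a trapping region and satisfies $|\det Df|>|\lambda_1|-\eps$ everywhere.
\end{theorem}

Partial hyperbolicity cannot be omitted either, even for almost conservative maps.

\begin{theorem}\label{thm3}
Let $A$ be a linear expanding map of $\T^2$ and let $\eps>0$. There is a $C^\infty$ endomorphism $f$ with linear part $A$ which has a trapping region and satisfies $|\det Df-\det A|<\eps$ everywhere.
\end{theorem}

The closest earlier result for irrational eigenvalues is due to Yu \cite{Y}. It says that a $C^3$ \emph{specially} partially hyperbolic endomorphism (one with an invariant unstable bundle) is conjugate to its linear part if and only if it is area expanding. By Theorem~\ref{thm2}, this fails without the invariant bundle.

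The idea of comparing area growth with $|\lambda_1|^n$ comes from \cite{AR}, and like that paper we rely on the classification of Hall and Hammerlindl \cite{HH}. The comparison gives no contradiction when equality is allowed in \eqref{bound}. To treat that case, we show that the widest strips collapsed by the semiconjugacy can neither cross nor branch, and so close up into annuli. Theorem~\ref{thm2} is proved by building a repeller from a self-affine tile, in the sense of \cite{LW}, with suitably ordered digits. We do not decide whether transitivity implies exactness when nothing is assumed about the Jacobian.

\subsection{Derived-from-Anosov diffeomorphisms}
One motivation given in \cite{AR} is the analogy with partially hyperbolic diffeomorphisms of $\T^3$ isotopic to Anosov. For these, Rodriguez Hertz, Ures and Yang \cite{HUY} obtain robust transitivity from a lower bound on the center-unstable Jacobian. It has been asked whether all of them are transitive; see \cite[Question 1.1]{HS}. The extension lemma used for Theorem~\ref{thm2} also leads to a negative answer.

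\begin{theorem}\label{thm4}
Let $A\in\mathrm{SL}(3,\Z)$ have eigenvalues $\lambda>\mu>1>\nu>0$. For every large $N$ there is a $C^\infty$ diffeomorphism of $\T^3$, isotopic to $A^N$, which has a trapping region and a partially hyperbolic splitting $E^s\oplus E^c\oplus E^u$ into line bundles.
\end{theorem}

A recent preprint of Crovisier and Potrie \cite{CP} quotes from another work the assertion that such diffeomorphisms are always chain transitive, and deduces its Corollary~D from it. Theorem~\ref{thm4} is incompatible with that assertion and that corollary, though not with Theorems A--C of \cite{CP}. We have not seen a proof of the assertion. The proof of Theorem~\ref{thm4} is elementary, and consists of Sections~\ref{vertical} and~\ref{DA}. Its zigzag curves are in the spirit of the paths with non-dense orbits constructed by Hancock \cite{Ha} and Irwin \cite{I}.

\section{Some preliminaries}

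We write $\lambda=\lambda_1$, $\mu=\lambda_2$ and $J^n(p)=|\det Df^n_p|$. In this section and the next, $A$ is expanding and $\tilde f$ is a lift of $f$, hence a diffeomorphism of $\R^2$. We use the Franks semiconjugacy \cite{F} (see \cite[Section 2]{AR}). It is a continuous surjection $h$ of $\T^2$ with a lift $\tilde h$ such that $\tilde h\tilde f=A\tilde h$ and $\tilde h-\id$ is periodic.

\begin{lemma}\label{annulus}
Let $\A=f^k(\A)$ be a periodic annulus. Then $A^k$ has an eigenvector in $\Z^2$, $f$ is not transitive, and $\int_\A J^{kn}\leq|\lambda|^{kn}\Leb(\A)$ for all $n\geq0$.
\end{lemma}

\begin{proof}
Let $\tilde\A$ be a component of the lift of $\A$. Its stabilizer is $\Z v$ for some $v\in\Z^2\setminus\{0\}$. Some lift $G$ of $f^k$ maps $\tilde\A$ into itself, so $A^kv=jv$ for an integer $j\neq0$. Since $G$ induces an injection $\tilde\A/\Z v\to\tilde\A/\Z jv$, the map $f^k|_\A$ is at most $|j|$-to-one. As $|j|\leq|\lambda|^k$, the integral bound follows by changing variables.

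The set $\tilde\A$ lies between two lifts of a core curve of $\A$, hence at bounded distance from $\R v$. Let $\theta$ be a linear form with kernel $\R v$, so that $\theta A^k=j'\theta$ with $|j'|>1$. For $p,q\in\tilde\A$ the sequence
\[(j')^n\theta(\tilde hp-\tilde hq)=\theta(\tilde hG^np-\tilde hG^nq)\]
is bounded, and therefore zero. So $h$ maps the open forward invariant set $\bigcup_nf^n(\A)$ into finitely many closed geodesics. Since $h$ is onto, this set is not dense.
\end{proof}

\subsection{Dynamical coherence}
Exactness, the existence of a periodic annulus, and the two Jacobian conditions in Theorem~1$'$ are unchanged when $f$ is replaced by an iterate. We may therefore assume that $Df$ itself preserves and expands the cones, and that $A$ is the square of an integer matrix. There is a continuous invariant line field $E^c$ lying outside the cones. A periodic center annulus, in the sense of \cite{HH}, is bounded by circles tangent to $E^c$, so it is essential. Theorems A and B of \cite{HH} thus give the following.

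\begin{thm}[Hall and Hammerlindl]\label{HH}
Let $f$ be a partially hyperbolic endomorphism with no periodic annulus. Then $|\lambda|>|\mu|$, and $f$ has an invariant foliation tangent to $E^c$. Moreover, a homeomorphism $\psi_0$ of $\T^2$ sends this foliation to the linear foliation in the eigendirection of $\mu$, and $\psi_0(f(\mathcal L))=A(\psi_0(\mathcal L))$ for every leaf $\mathcal L$.
\end{thm}

\subsection{Changing coordinates}\label{coordinates}
Assume that $f$ has no periodic annulus. Take linear coordinates in which $A(x,y)=(\lambda x,\mu y)$, where now $\lambda>\mu>1$, and denote the lattice of the torus by $\Gamma$. We regard $x$ and $y$ as linear forms.

\begin{lemma}
There is a homeomorphism $\psi$ of $\R^2$, with $\psi-\id$ periodic, which sends lifted center leaves to vertical lines and for which $F=\psi\tilde f\psi^{-1}$ has the form $F(x,y)=(\lambda x,F_x(y))$ with each $F_x$ increasing.
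\end{lemma}

\begin{proof}
Lift $\psi_0$, so that $\psi_0(p+v)=\psi_0(p)+Pv$ for an automorphism $P$ of $\Gamma$. The continuous function $x\psi_0\tilde f-\lambda x\psi_0$ takes values in the countable set $x(\Gamma)$, so it is constant. Composing $\psi_0$ with a translation, we make it zero. Then $xPA=\lambda xP$, so $xP$ is a multiple of $x$, and we take $\psi=P^{-1}\psi_0$. The homeomorphisms $F_x$ are increasing because $F-A$ is bounded.
\end{proof}

An \emph{unstable arc} is a regular $C^1$ arc in $\R^2$ tangent to the cones. Images of unstable arcs under $\tilde f$ are unstable arcs.

\begin{lemma}\label{arcs}
The function $x\psi$ is strictly monotone along unstable arcs. For each $\eps>0$ there is $\delta>0$ such that it varies by at least $\delta$ along every unstable arc of length $\eps$.
\end{lemma}

\begin{proof}
There are $r,\alpha>0$ such that the endpoints $p,q$ of any unstable arc of length $\eps\leq r$ satisfy
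\begin{equation}\label{chord}
\alpha\eps\leq\|q-p\|\leq r,\qquad\angle(q-p,E^c_p)\geq\alpha .
\end{equation}
Since $\psi^{\pm1}$ are uniformly continuous, nearby points of a lifted center leaf are joined by a leaf arc of small diameter. Their chord is then almost parallel to $E^c$. So, after decreasing $r$, no pair satisfying \eqref{chord} lies on one leaf. For fixed $\eps$ these pairs form a compact set modulo $\Gamma$, on which $|x\psi(p)-x\psi(q)|$ has a positive minimum. In particular $x\psi$ is locally injective, and hence monotone, along unstable arcs.
\end{proof}

From now on we transport unstable arcs and Lebesgue measure by $\psi$, keeping their names. Lengths are measured before transport. By Lemma~\ref{arcs}, unstable arcs are the graphs of an equicontinuous family of functions of $x$, and an unstable arc over an interval $I$ has length $O(|I|+1)$.

\section{Proof of Theorem~\ref{thm1}}

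The lemmas of this section use the notation of Section~\ref{coordinates}. Since $F-A$ is periodic, the limit $\eta=\lim\mu^{-n}\,y\circ F^n$ is uniform. The function $\eta$ is continuous and non-decreasing on vertical lines, $\eta-y$ is periodic, and $\eta\circ F=\mu\eta$.

A \emph{strip} over an open interval $I$ is a set
\[B=\{(x,y):x\in I,\ \phi^-(x)<y<\phi^+(x)\},\]
with $\phi^-<\phi^+$ continuous, such that $\eta$ is constant on each vertical section $B_x$. It is a \emph{$u$-strip} if $I$ is bounded and the graphs of $\phi^\pm$ lie in unstable arcs. Both classes are preserved by $F$, by $\Gamma$, and by restriction to subintervals. The sections have uniformly bounded height, so a $u$-strip stays at bounded distance from an unstable arc over $I$. Hence there is $C$ such that
\begin{equation}\label{area}
\Leb(B)\leq C(|I|+1)\quad\text{for every $u$-strip $B$ over $I$.}
\end{equation}

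\begin{lemma}\label{exists}
If $f$ is not topologically exact, then there is a $u$-strip.
\end{lemma}

\begin{proof}
Take an open rectangle $R$ none of whose iterates projects onto the torus, and put $H=(x,\eta)$. Suppose that $\eta$ is non-constant on some vertical section of $R$. By continuity and monotonicity, $R\supset H^{-1}(R')$ for some open rectangle $R'$. Then $F^n(R)\supset H^{-1}(A^nR')$. These sets contain arbitrarily large balls because $H-\id$ is bounded, a contradiction. So $\eta$ is constant on each vertical section of $R$, and two short unstable arcs through distinct points of one section bound a $u$-strip.
\end{proof}

For the next three lemmas, assume that a $u$-strip exists and that the hypothesis of Theorem~1$'$(b) holds. Let
\[\omega(p)=\inf_{n\geq0}\lambda^{-n}J^n(p)\in[0,1],\]
and let $m$ be the measure $\omega\Leb$, lifted to $\R^2$ and transported by $\psi$. It is periodic, bounded by $\Leb$, and positive on open sets. Since $\omega(fp)J^1(p)\geq\lambda\omega(p)$, we have
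\begin{equation}\label{grow}
m(F(E))\geq\lambda\,m(E)\quad\text{for every Borel set }E .
\end{equation}
Let $w>0$ be the supremum of $m(B)/|I|$ over all $u$-strips. Applying \eqref{area} to $F^n(B)$ and using \eqref{grow} gives $w\leq C$.

For every strip $B$, the projection of $m|_B$ to the $x$-axis is at most $w\,dx$. For $u$-strips this holds by definition. In general, let $Z\subset B$ be compact. The part of $Z$ over a small neighbourhood of any given $x$ lies in a $u$-strip. So the bound holds for $m|_Z$, and we exhaust $B$ by such sets.

Call $B$ \emph{full} if the projection equals $w\,dx$ on $I$. By \eqref{grow}, $F$ maps full strips to full strips.

\begin{lemma}\label{full}
There is a full strip.
\end{lemma}

\begin{proof}
Take $u$-strips $B_k$ over $I_k$ with $m(B_k)\geq(w-1/k)|I_k|$. Iterating, cutting into equal pieces and keeping the heaviest, we may assume that $3\leq|I_k|\leq6$. The deficit $w|I_k|-m(B_k)$ then tends to zero, and it does not increase under restriction. After translating by $\Gamma$, passing to a subsequence and restricting, the $B_k$ lie in a bounded set, are over a common interval $I$, and satisfy $m(B_k)\to w|I|$.

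By equicontinuity we may assume that their boundary functions converge uniformly to $\phi^-\leq\phi^+$. The boundary arcs have bounded length, so before transport the limit graphs lie in Lipschitz curves. They therefore have measure zero. By dominated convergence, the set $\{x\in I,\ \phi^-(x)<y<\phi^+(x)\}$ has $m$-measure $w|I|$. It is a non-empty countable union of strips over disjoint subintervals of $I$, and each of them must be full.
\end{proof}

\begin{lemma}\label{rigid}
If full strips $B$ and $B'$, over $I$ and $I'$, intersect, then $B_x=B'_x$ for every $x\in I\cap I'$.
\end{lemma}

\begin{proof}
The set $X=\{x:B_x\cap B'_x\neq\emptyset\}$ is open and non-empty. Over a bounded open interval $I_0\subset X$ the union $B\cup B'$ is a strip, so it has measure at most $w|I_0|$. Each of $B$ and $B'$ has exactly that measure there. Since $m$ is positive on open sets, their boundary functions agree on $I_0$. Thus $X$ is the set where the boundary functions agree, which is closed in $I\cap I'$.
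\end{proof}

\begin{lemma}\label{closing}
The map $f$ has a periodic annulus.
\end{lemma}

\begin{proof}
A high iterate $B$ of a full strip has larger measure than a fundamental domain. So $B$ meets $B+v$ for some $v\in\Gamma\setminus\{0\}$. By Lemma~\ref{rigid} they agree over the common part of their bases. It follows that $x(v)\neq0$, and that $S=\bigcup_{k\in\Z}(B+kv)$ is a full strip over $\R$ which is invariant under $v$.

The full strip $F(S)$ is invariant under $Av$. If $v$ and $Av$ had different slopes, the midlines of $S$ and $F(S)$ would cross. Lemma~\ref{rigid} would give $S=F(S)$, and this strip would stay at bounded distance from two non-parallel lines. Hence $v$ is an eigenvector, and it lies on the $x$-axis.

Let $v_0$ generate the intersection of $\Gamma$ with that axis. Any two of the strips $F^n(S)+u$, with $n\geq0$ and $u\in\Gamma$, are equal or disjoint. Each is invariant under a non-zero multiple of $v_0$. It is then invariant under $v_0$, since otherwise its successive translates by $v_0$ would be strictly ordered. Its stabilizer is exactly $\Z v_0$, because $y$ is bounded on it. So the strips $F^n(S)$ project to essential annuli which are pairwise equal or disjoint, and all have measure $w|x(v_0)|$. There are only finitely many of these, and one is periodic.
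\end{proof}

\begin{proof}[Proof of Theorem~1$'$]
(a) If $f^k(U)=\T^2$, then $\int_UJ^{n+k}\geq\int_{\T^2}J^n=|\lambda\mu|^n$, and the supremum is infinite. Suppose now that $f$ is not exact. If it has a periodic annulus, the supremum is finite there by Lemma~\ref{annulus}. Otherwise Lemma~\ref{exists} gives a $u$-strip $B$. By \eqref{area}, the corresponding open set $U\subset\T^2$ satisfies $\int_UJ^n\leq\Leb(F^nB)=O(\lambda^n)$.

(b) Exactness implies transitivity, which excludes periodic annuli by Lemma~\ref{annulus}. If $f$ had no periodic annulus and were not exact, Lemmas~\ref{exists} and~\ref{closing} would give a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The alternative follows from Theorem~1$'$(b). In case (a), the powers of $A$ have the same eigenvectors as $A$, so Lemma~\ref{annulus} excludes periodic annuli. The same lemma shows that \eqref{bound} is an equality throughout any periodic annulus, which settles case (b).
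\end{proof}

\section{Proof of Theorem~\ref{thm2}}

We first define the inverse of the desired map on a periodic family of horizontal slits, sending slits into slits. Next we find a vertical coordinate in which it is almost $1$-Lipschitz. Finally we extend, invert and smooth it.

\subsection{Vertical maps}\label{vertical}
Write points of $\R^d$ as $(\xi,y)$ with $y\in\R$, and fix a lattice $\Lambda$. A \emph{vertical map} is a continuous map $T(\xi,y)=(\xi,T_\xi(y))$ such that $T-\id$ is $\Lambda$-periodic. Its \emph{slopes} are the difference quotients of the functions $T_\xi$. If they lie in $[\alpha,\beta]$ with $\alpha>0$, then $T$ is a homeomorphism. Mollifying $T-\id$ then approximates $T$ uniformly by smooth vertical diffeomorphisms with slopes in $[\alpha,\beta]$.

A \emph{system of sheets} is a family of compact sets $E_i'\subset\inte E_i\subset E_i\subset\R^{d-1}$ and continuous functions $y_i,\zeta_i:E_i\to\R$, consisting of the $\Lambda$-translates of finitely many members. The graph of $y_i$ is the sheet, and the graph of $\zeta_i$ is its target. The following is a version of McShane's extension formula \cite{Mc}. We write $t^+=\max(t,0)$.

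\begin{lemma}\label{extension}
Let $L>1$ and $R,\delta>0$. Suppose that
\begin{enumerate}[label=\rm(\roman*)]
\item every closed vertical segment of length $R$ meets the graph of some $y_i|_{E_i'}$;
\item $|\zeta_i-y_i|\leq R$ for all $i$;
\item $\zeta_i-\zeta_j\leq L(y_i-y_j-2\delta)^+$ on $E_i\cap E_j$ for all $i,j$.
\end{enumerate}
Then there is a vertical map $T$, with slopes in $[0,L]$ and $|T-\id|\leq2R+\delta$, such that $T_\xi(y)=\zeta_j(\xi)$ whenever $\xi\in E_j'$ and $|y-y_j(\xi)|\leq\delta$.
\end{lemma}

\begin{proof}
Choose, equivariantly, continuous functions $\pi_i\geq0$ on $E_i$ which vanish on $E_i'$ and exceed $3R+\delta$ on $\partial E_i$. Put
\[T_\xi(y)=\sup_{i:\ \xi\in E_i}\big\{\zeta_i(\xi)-L(y_i(\xi)-\delta-y)^+-\pi_i(\xi)\big\}.\]
The $i$-th term is at most $y+R+\delta-\pi_i(\xi)$, and by (i) some term is at least $y-2R$. So the $i$-th term is irrelevant near $\partial E_i$. Since $L>1$, it is also irrelevant when $|y_i(\xi)-y|$ is large. Hence $T_\xi(y)$ is locally a maximum of finitely many continuous functions, each non-decreasing and $L$-Lipschitz in $y$. If $\xi\in E'_j$ and $|y-y_j(\xi)|\leq\delta$, the $j$-th term equals $\zeta_j(\xi)$, and by (iii) no term is larger.
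\end{proof}

\subsection{An invariant family of slits}
By Example~\ref{product} we may assume that the eigenvalues $\lambda,\mu$ are irrational. Their signs are arbitrary. The matrix $M=\sgn(\lambda)A$ has trace $t\geq1$, and $\Delta=t^2-4\det A$ is a positive integer which is not a square. Put $k=\lfloor t/2\rfloor$, take a rational vector $a\neq0$, and let $b=Ma-ka$. In the basis $a,b$,
\[M=\begin{pmatrix}k&l\\1&t-k\end{pmatrix},\qquad l=k(t-k)-\det A\geq\frac{\Delta-1}4>0 .\]
After dividing $a$ by an integer, the $A$-invariant lattice $\Gamma=\Z a+\Z b$ contains $\Z^2$. It suffices to construct a map of $\R^2$ differing from $A$ by a $\Gamma$-periodic function, together with a $\Gamma$-periodic trapping region.

Take coordinates with $A(x,y)=(\lambda x,\mu y)$, $x(a)=1$ and $y(a)=-1$. Both forms are injective on $\Gamma$. Since $k$ lies strictly between the eigenvalues $(t\pm\sqrt\Delta)/2$ of $M$, both $x(b)$ and $y(b)$ are positive. Put
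\[\ell=x(a+b),\qquad\delta_0=\min\{1,y(b)\},\qquad\mathcal C=\{-ia+jb:i,j\geq0\}.\]
A lattice vector whose two coefficients have the same strict sign has $|x|\geq\ell$. Therefore
\begin{equation}\label{cone}
u\in\Gamma,\quad|x(u)|<\ell,\quad y(u)>0\quad\Longrightarrow\quad u\in\mathcal C,\quad y(u)\geq\delta_0 .
\end{equation}

In the basis $a,b$, choose $c\in(0,1)^2$ outside the cone spanned by the columns of $M$. This is possible because both columns have positive second entry. Taking integer parts in that basis, define $\sigma:\Gamma\to\Gamma$ by
\[\sigma(v)=\sgn(\lambda)\,\lfloor M^{-1}(v+c)\rfloor .\]
Then $\sigma(v+Au)=\sigma(v)+u$ for $u\in\Gamma$. So $D=\sigma^{-1}(0)$ is a set of representatives of $\Gamma/A\Gamma$, and $v-A\sigma(v)\in D$ for all $v$. As $M$ is non-negative, $M^{-1}\mathcal C\subset\sgn(\lambda\mu)\,\mathcal C$. Since the integer part is monotone,
\begin{equation}\label{order}
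\sigma(v+u)-\sigma(v)\in\sgn(\mu)\,\mathcal C\quad\text{for all }u\in\mathcal C\cap\Gamma .
\end{equation}
Consider the compact tile $\mathcal T=\{\sum_{j\geq1}A^{-j}e_j:e_j\in D\}$ and its projection $K=x(\mathcal T)$.

\begin{lemma}\label{tile}
We have $\mathcal T+\Gamma=\R^2$ and $\operatorname{diam}K<\ell$.
\end{lemma}

\begin{proof}
The first claim is standard. Since $A\mathcal T=\mathcal T+D$, the closed set $\mathcal T+\Gamma$ equals its image under $A$. So it is invariant under the dense group $\bigcup_jA^{-j}\Gamma$.

Write $M(a+b)=m_1a+m_2b$. If $e=ia+jb\in D$, then $e+c\in M[0,1)^2$. Hence $0\leq i\leq m_1-1$ and $0\leq j\leq m_2-1$, and $e\neq0$ by the choice of $c$. Thus $0<x(e)\leq(|\lambda|-1)\ell$, and $\operatorname{diam}K\leq\operatorname{diam}x(D)/(|\lambda|-1)<\ell$.
\end{proof}

For real $s\geq0$, let $K_s$ be the closed $r_0|\lambda|^{-s}$-neighbourhood of $K$, where $r_0>0$ is so small that $\operatorname{diam}K_0<\ell$. Then $\lambda K_{s+1}=K_s+x(D)$. Define
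\[\Sigma_s=\bigcup_{v\in\Gamma}\,(x(v)+K_s)\times\{y(v)\},\qquad g(x,y(v))=\big(x/\lambda,\ y(\sigma v)\big)\ \text{ on }\Sigma_0 .\]
The sets $\Sigma_s$ decrease with $s$ and have the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item Each $\Sigma_s$ cuts each vertical line into gaps with lengths in $[\delta_0,R_0]$, where $R_0$ does not depend on $s$. This follows from \eqref{cone} and Lemma~\ref{tile}.
\item $g(\Sigma_s)=\Sigma_{s+1}$, and $g-A^{-1}$ is bounded. To see this, write $v=A\sigma(v)+e$ with $e\in D$.
\item $A\circ g$ is non-decreasing on each vertical line, by \eqref{cone} and \eqref{order}.
\end{enumerate}

\subsection{A new vertical coordinate}
By (S2) and (S3), $g$ does not increase the number of slits between two points, provided that we replace $s$ by $s+1$. Averaging over $s$ makes this shift negligible.

\begin{lemma}\label{metric}
For each $\eps>0$ there are $n\geq1$ and a continuous function $Y$ on $\R^2$ with the following properties. The function $Y-y$ is $\Gamma$-periodic, the vertical slopes of $Y$ lie between two positive constants, and
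\[|Y(gp)-Y(gq)|\leq(1+\eps)\,|Y(p)-Y(q)|\]
whenever $p,q\in\Sigma_n$ lie on the same vertical line.
\end{lemma}

\begin{proof}
Let $\rho_s(p)$ be the reciprocal of the length of the half-open vertical gap of $\Sigma_s$ containing $p$, and let $\rho=\frac1n\int_0^n\rho_s\,ds$. Then $1/R_0\leq\rho\leq1/\delta_0$. Denote by $N_s(p,q)$ and $d(p,q)$ the integrals of $\rho_s$ and $\rho$ over the vertical segment between $p$ and $q$. For $p,q\in\Sigma_s$, the first is the number of gaps between them.

Let $p\neq q$ be as in the statement, and let $s\leq n$. Every point of $\Sigma_{s+1}$ strictly between $gp$ and $gq$ is the image of a point of $\Sigma_s$ strictly between $p$ and $q$. So $N_{s+1}(gp,gq)\leq N_s(p,q)$. Also $N_s(gp,gq)\leq N_0(gp,gq)$ for $s\leq1$. Integrating in $s$,
\[d(gp,gq)\leq d(p,q)+\tfrac1nN_0(gp,gq).\]
Since $g-A^{-1}$ is bounded and $\|p-q\|\geq\delta_0$, there is $C$ independent of $n$ with $N_0(gp,gq)\leq C\|p-q\|\leq CR_0\,d(p,q)$. Fix $n$ so large that $d(gp,gq)\leq(1+\eps/2)\,d(p,q)$.

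It remains to approximate $d$ by a coordinate. The function $\Omega_\tau(x,y)=\int_y^{y+\tau}\rho(x,u)\,du$ is $\Gamma$-periodic, and we claim that it is continuous. Given $x_0$, for all but countably many $s$ the point $x_0$ lies on the boundary of none of the sets $x(v)+K_s$. For such $s$, on any bounded range of $y$, we have $\rho_s(x,y)=\rho_s(x_0,y)$ when $x$ is near $x_0$. Dominated convergence proves the claim.

The vertical flow on $\R^2/\Gamma$ is irrational, hence uniquely ergodic. The difference between $\Omega_\tau(x,y)$ and $\int_0^\tau\Omega_1(x,y+u)\,du$ is bounded. So $\Omega_\tau/\tau$ converges uniformly to a constant $\bar\rho>0$. Put
\[Y=y-\frac1{\bar\rho S}\int_0^S\Omega_\tau\,d\tau .\]
This function is Lipschitz on each vertical line, where $\bar\rho\,\partial_yY=\rho+\bar\rho-\Omega_S/S$ almost everywhere. For large $S$ the ratio $\bar\rho\,\partial_yY/\rho$ is uniformly close to $1$, and the lemma follows.
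\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take $n$ and $Y$ from Lemma~\ref{metric}, and let $\Phi=(x,Y)$. For $v\in\Gamma$ put
\begin{align*}
E_v&=x(v)+K_n,& y_v(x)&=Y(x,y(v)),\\
E_v'&=x(v)+K_{n+1},& \zeta_v(x)&=\mu Y(x/\lambda,y(\sigma v)).
\end{align*}
This is a system of sheets for the lattice $A\Gamma$, and it satisfies (i) and (ii) of Lemma~\ref{extension} for some $R$. Where $y_u>y_v$, the difference $y_u-y_v$ is bounded away from zero, and
\[0\leq\zeta_u-\zeta_v\leq(1+\eps)|\mu|(y_u-y_v).\]
So (iii) holds with $L=(1+2\eps)|\mu|$ and any small $\delta$. Let $T$ be the resulting vertical map.

The set $W=\bigcup_v\{x\in E'_v,\ |y-y_v(x)|\leq\delta\}$ is closed and $\Gamma$-periodic, and $W\neq\R^2$ for small $\delta$. We have $A^{-1}T(W)=\Phi(\Sigma_{n+2})$, which is at positive distance from the complement of $W$. So, for small $\tau>0$, the homeomorphism $T_1=(1-\tau)T+\tau\id$ satisfies $A^{-1}T_1(W)\subset\inte W$. Consequently $\R^2\setminus W$ is a trapping region for $F=T_1^{-1}A$. This map has the form
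\begin{equation}\label{skew}
(x,y)\mapsto(\lambda x,\ \mu y+\varphi(x,y)),\qquad\varphi\text{ continuous and $\Gamma$-periodic}.
\end{equation}
Its vertical slopes have the sign of $\mu$ and modulus at least $1/(1+2\eps)$.

We also need an upper bound on the slopes. Take $\beta$ with the sign of $\mu$ and $|\mu|<|\beta|<|\lambda|$, and put
\[Y'=(1-\mu/\beta)\sum_{j\geq0}\beta^{-j}\,y\circ F^j .\]
Since $y\circ F^j-\mu^jy$ is periodic and $O(|\mu|^j)$, the function $Y'-y$ is continuous and periodic. Every term increases with $y$, so $\Psi=(x,Y')$ is a homeomorphism commuting with $\Gamma$. For $p\neq q$ on a vertical line, let $d_j=\|F^jp-F^jq\|$. Then
\[\frac{|Y'(Fp)-Y'(Fq)|}{|Y'(p)-Y'(q)|}=\frac{\sum_j|\beta|^{-j}d_{j+1}}{\sum_j|\beta|^{-j}d_j}\in\Big[\frac1{1+2\eps},\ |\beta|\Big].\]
So $\Psi F\Psi^{-1}$ has the form \eqref{skew}, has a trapping region, and has slopes with moduli in this interval. A small mollification of its function $\varphi$ preserves all three properties and yields a smooth endomorphism $f$ with
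\[Df=\begin{pmatrix}\lambda&0\\\varphi_x&\mu+\varphi_y\end{pmatrix},\qquad\frac1{1+2\eps}\leq|\mu+\varphi_y|\leq|\beta| .\]
If $\kappa>\sup|\varphi_x|/(|\lambda|-|\beta|)$, the cone $|v_2|\leq\kappa|v_1|$ is strictly invariant, and its vectors grow at rate $|\lambda|$. Thus $f$ is partially hyperbolic. Its Jacobian is at least $|\lambda|/(1+2\eps)$, and $\eps$ was arbitrary.
\end{proof}

\section{Proof of Theorem~\ref{thm3}}

Let $D\subset\T^2$ be a small closed round disc. Then $A^{-1}(D)$ is a finite union of disjoint discs of total area $\Leb(D)$. Join them by arcs in the pattern of a tree, and thicken slightly. This gives a smooth closed disc $D'$ containing $A^{-1}(D)$ in its interior, with $\Leb(D')$ as close to $\Leb(D)$ as we wish. A diffeomorphism $g_1$, as $C^1$ close to the identity as we wish, takes $D$ to a concentric disc $D_1$ with the same area as $D'$.

There is an area preserving diffeomorphism $g_2$, isotopic to the identity, with $g_2(D_1)=D'$. Indeed, take any diffeomorphism $\varphi$ isotopic to the identity with $\varphi(D_1)=D'$, and write $\varphi^*\Omega-\Omega=d\alpha$, where $\Omega$ is the area form. Since $\int_{\partial D_1}\alpha=0$, we can add an exact form so that $\alpha$ vanishes on vectors tangent to $\partial D_1$. Moser's isotopy \cite{Mo} then preserves $D_1$ and corrects $\varphi$ as required.

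The Jacobian of $f=A\circ g_2\circ g_1$ is uniformly close to $\det A$, and $f^{-1}(D)\subset\inte D$. Hence $\T^2\setminus D$ is a trapping region. \qed

\section{An example on the three-torus}\label{DA}

Here we prove Theorem~\ref{thm4}. The trapping region will be a thin neighbourhood of two rectangles. We push them a little in the center direction, so that $A^N$ lays them along zigzags made of their own translates.

Take coordinates with $A(x,y,z)=(\lambda x,\mu y,\nu z)$, and let $\Gamma=A\Gamma$ be the lattice. The vertical direction is that of $y$, and $\xi=(x,z)$. The characteristic polynomial of $A$ is irreducible, so $x$ is injective on $\Gamma$. Rescaling the axes, we may therefore assume that $x+y$ and $x-y$ are injective on $\Gamma$, and that every closed unit cube with sides parallel to the axes meets $\Gamma$. Put
\[Q^s_\pm=\{(x,\pm x,z):|x|\leq4+s,\ |z|\leq1+s\},\qquad Q^s=(Q^s_+\cup Q^s_-)+\Gamma .\]
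The sheets are the translates of $Q^1_\pm$, and the sets $E_i'$ correspond to $Q^{1/2}_\pm$. By the property of unit cubes, condition (i) of Lemma~\ref{extension} holds with $R=2$.

Distinct parallel sheets are disjoint. Let $V$ be the finite set of $v\in\Gamma$ such that $Q^1_+$ meets $Q^1_-+v$. For $v\in V$ we have $|z(v)|\leq4$, and the intersection is at $x=t_v=(y(v)+x(v))/2$. On $Q^1_-$ this corresponds to $t'_v=(y(v)-x(v))/2$. The $t_v$ are pairwise distinct, and so are the $t'_v$. Fix $r\in(0,1)$ so small that:
\begin{itemize}
\item the $t_v$ are more than $6r$ apart, and so are the $t'_v$;
\item any two disjoint sheets are more than $4r$ apart;
\item the set $W$ of points at vertical distance at most $r/4$ from $Q^{1/2}$ is not all of $\R^3$.
\end{itemize}
The last condition can be met because $W/\Gamma$ has volume at most $27r$. Now take any $N$ so large that
\[\theta:=(\lambda/\mu)^N>10,\qquad4\lambda^{-N}\leq r/2,\qquad2\mu^{-N}\leq r,\qquad\nu^N<r/40 .\]

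Let $\phi:\R\to\R$ be $2$-Lipschitz, and let $c:\R\to[-4,4]$ be any function. Call $u\in\Gamma$ \emph{admissible} if $y(u)\leq\phi(x(u))$ and $|z(u)-c(x(u))|\leq\nu^{-N}$. Define
\[\zeta[\phi,c](x)=\sup\{y(u)-\theta|x-x(u)|:u\text{ admissible}\}.\]

\begin{lemma}\label{zigzag}
The function $\zeta=\zeta[\phi,c]$ is continuous and has the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item $|\zeta-\phi|\leq r$.
\item If $(\phi',c')$ is another such pair, with $\phi\leq\phi'$ and $c=c'$ on $[x-r/2,x+r/2]$, then $\zeta(x)\leq\zeta[\phi',c'](x)$.
\item $A^N(x,\zeta(x),z)\in Q^{1/4}$ whenever $|z|\leq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each term is at most $\phi(x)-\frac\theta2|x-x(u)|$. Since $A^{-N}\Gamma=\Gamma$, the box with sides $\lambda^{-N},\mu^{-N},\nu^{-N}$ centred at $(x,\phi(x)-\mu^{-N},0)$ contains a lattice point. This point is admissible, and its term is at least $\phi(x)-2\mu^{-N}$. This proves (a), and $\zeta$ is $\theta$-Lipschitz. It also shows that the supremum is attained at some $u$ with $|x-x(u)|\leq4\lambda^{-N}$, which gives (b). For that $u$,
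\[A^N(x,\zeta(x),z)-A^Nu=(X,-|X|,Z),\]
where $|X|=\lambda^N|x-x(u)|\leq4$ and $|Z|=\nu^N|z-z(u)|\leq1+6\nu^N\leq5/4$. This proves (c).
\end{proof}

We choose the targets so that they coincide near the places where sheets cross. Let $\chi$ be the odd function equal to $0$ on $[0,r]$, to $2(t-r)$ on $[r,2r]$, and to $t$ for $t\geq2r$. Put
\[\phi_+(x)=x+\sum_{v\in V}(\chi-\id)(x-t_v),\qquad\phi_-(x)=-x-\sum_{v\in V}(\chi-\id)(x-t'_v).\]
These functions are $2$-Lipschitz and within $r$ of $\pm x$. Let $c_-=0$. Let $c_+$ equal $z(v)$ on $[t_v-3r,t_v+3r]$ for each $v\in V$, and $0$ elsewhere. Give $Q^1_\pm$ the target $(x,z)\mapsto\zeta[\phi_\pm,c_\pm](x)$, and define the other targets by translation. Then $|\zeta_i-y_i|\leq2r$, so condition (ii) holds with $R=2$.

\begin{lemma}
Condition {\rm(iii)} of Lemma~\ref{extension} holds with $L=10$ and $\delta=r/4$.
\end{lemma}

\begin{proof}
Let $i\neq j$, and let $e=y_i-y_j$ at a point of $E_i\cap E_j$. We always have $\zeta_i-\zeta_j\leq e+4r$. This is at most $10(e-r/2)$ if $e>r$, and at most $0$ if $e\leq-4r$. It remains to show that $\zeta_i\leq\zeta_j$ when $-4r<e\leq r$.

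In that case the two sheets intersect. Up to translation they are $Q^1_+$ and $Q^1_-+v$, in some order, with $v\in V$. Write $x=t_v+t$. Their heights are $t_v+t$ and $t_v-t$, so $|t|\leq2r$. Substituting $u+v$ for $u$ in the definition of $\zeta$ shows that the target of $Q^1_-+v$ is
\[\zeta\big[\phi_-(\,\cdot-x(v))+y(v),\ z(v)\big].\]
So at the points $t_v+s$ with $|s|\leq3r$, the pairs $(\phi,c)$ defining the two targets are
\[(t_v+\chi(s),\ z(v))\qquad\text{and}\qquad(t_v-\chi(s),\ z(v)).\]
If $|t|\leq r/2$, these agree for $|s-t|\leq r/2$, and Lemma~\ref{zigzag}(b) gives $\zeta_i=\zeta_j$. If $|t|>r/2$, then $|e|>r$, so $e<0$. Moreover $s$ has the sign of $t$ for $|s-t|\leq r/2$. By Lemma~\ref{zigzag}(b) the targets are weakly ordered in the same way as the sheets, that is, $\zeta_i\leq\zeta_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Lemma~\ref{extension} gives a vertical map $T$ with slopes in $[0,10]$ and $|T-\id|\leq5$, which sends $W$ into the union of the targets. By Lemma~\ref{zigzag}(c), $A^NT(W)\subset Q^{1/4}$. Put
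\[T_1=(1-\tau)T+\tau\id,\qquad\tau=r\mu^{-N}/40 .\]
Then $A^NT_1$ differs from $A^NT$ by a vertical vector of length at most $r/8$, so $A^NT_1(W)\subset\inte W$. As $W/\Gamma$ is compact, the same holds for a close smooth approximation $T_2$ of $T_1$ with slopes in $[\tau,10]$. Thus $f=A^NT_2$ induces a diffeomorphism of $\R^3/\Gamma$, isotopic to $A^N$, with trapping region $\inte W/\Gamma$. Its derivative has the form
\[Df=\begin{pmatrix}\lambda^N&0&0\\\alpha&\gamma&\beta\\0&0&\nu^N\end{pmatrix},\qquad\nu^N<\frac r{40}\leq\gamma\leq10\mu^N<\lambda^N .\]
By the contraction principle, the equations $\lambda^N\,a\circ f=\alpha+\gamma a$ and $\nu^N\,b\circ f=\beta+\gamma b$ have continuous solutions $a,b$ on the torus. The vector fields $\partial_z+b\,\partial_y$, $\partial_y$ and $\partial_x+a\,\partial_y$ span invariant line bundles, and $Df$ multiplies them by $\nu^N$, $\gamma$ and $\lambda^N$ respectively. This is the required splitting.
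\end{proof}

\end{document}
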